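\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathds{1}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\rTF}{\rho^{\mathrm{TF}}}
\newcommand{\mTF}{m^{\mathrm{TF}}}
\newcommand{\ATF}{\mathbf{A}^{\mathrm{TF}}}
\newcommand{\eTF}{e_{\mathrm{TF}}}
\newcommand{\ETF}{\mathcal{E}_{\mathrm{TF}}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Almost fermionic anyons: a short proof]{A short proof of the semiclassical limit for almost fermionic anyons}
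\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Extended anyons can be modeled as planar fermions carrying magnetic flux tubes of radius $R$. For $N$ such particles with almost fermionic statistics and $R=N^{-\eta}$, $0<\eta<1/4$, Girardot and Rougerie proved that the energy per particle converges to the Thomas-Fermi energy, and that ground states converge to the minimizer of a Vlasov functional. We give a short, elementary proof of both statements. It covers all $0<\eta<1/2$, with a rate for the energy and $L^1$ convergence of the Husimi functions. The main step is a piecewise linear change of gauge, which reduces the problem to free fermions in small squares.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Model and main results}

\subsection{Introduction}

When two identical particles in the plane are exchanged, their wave function may pick up an arbitrary phase. Such particles, called anyons, are expected among the excitations of fractional quantum Hall systems~\cite{AroSchWil-84}. They can be represented as fermions with an attached magnetic flux, at the price of a long-range many-body vector potential. Effective models have been derived when the statistics is close to the bosonic one~\cite{LunRou-15} or to the fermionic one~\cite{GirRou-21}.

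We consider the second situation, in the scaling of Girardot and Rougerie~\cite{GirRou-21}: the particle number $N$ tends to infinity, while Planck's constant and the flux parameter are
\begin{equation}\label{eq:regime}
\hbar=N^{-1/2},\qquad \alpha=\beta/N,\qquad \beta\in\R\mbox{ fixed}.
\end{equation}
Each flux is spread over a radius $R=N^{-\eta}$. For $0<\eta<1/4$, convergence of the energy and of the states is proved in~\cite[Theorems~1.1 and~1.4]{GirRou-21}. That proof builds on~\cite{FouLewSol-18}. It expands the Hamiltonian into one-, two- and three-body terms, rewrites them with coherent states, and then combines the Diaconis-Freedman theorem with a quantitative semiclassical Pauli principle. As reported in~\cite{GirRou-23}, the range was later enlarged to $\eta<1/3$ in~\cite[Chapter~15]{Girardot-21}, with the Lieb-Thirring inequality of~\cite{GirRou-23} as an additional input.

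Here we prove both theorems directly, for all $0<\eta<1/2$. This is the range suggested in~\cite[Remark~1.2]{GirRou-21}. We do not expand the Hamiltonian, and we need neither a de Finetti-type theorem nor a Lieb-Thirring inequality.

\subsection{Extended anyons: convergence of the energy}

Let $\chi\geq0$ be smooth, radial, supported in $\{|x|\leq2\}$ and of integral $1$. With $\chi_R=R^{-2}\chi(\cdot/R)$, set
$$
K_0(x)=\frac{x^\perp}{|x|^2},\qquad K_R=\chi_R*K_0=\nabla^\perp\left(\chi_R*\log|\cdot|\right).
$$
In the configuration $X=(x_1,\ldots,x_N)\in\R^{2N}$, particle $j$ feels the vector potential
$$
\bA_j(X)=\bA_e(x_j)+\alpha\sum_{k\neq j}K_R(x_j-x_k).
$$
The Hamiltonian, acting on $L^2_{\mathrm{asym}}(\R^{2N})$, is
\begin{equation}\label{eq:H}
\boxed{H_N^R=\sum_{j=1}^N\Big(\big(-\im\hbar\nabla_j+\bA_j(X)\big)^2+V(x_j)\Big).}
\end{equation}
The following hypothesis is weaker than~\cite[Assumption~1.1]{GirRou-21}.

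\begin{assumption}[\textbf{External potentials}]\label{as:pot}\mbox{}\\
The vector potential $\bA_e:\R^2\to\R^2$ is bounded and Lipschitz. The potential $V:\R^2\to\R$ is locally Lipschitz, and $V(x)\to+\infty$ as $|x|\to\infty$.
\end{assumption}

By a \emph{state} we mean an $L^2$-normalized element of the form domain of~\eqref{eq:H}. This domain consists of the antisymmetric $\Psi\in H^1(\R^{2N})$ with $\int|V(x_1)||\Psi|^2<\infty$. The ground state energy $E^R(N)$ is the infimum of $\langle\Psi,H_N^R\Psi\rangle$ over all states. The letter $C$ denotes constants depending only on $\beta,\chi,\bA_e,V$, and $\norm{\cdot}_q$ is the $L^q$ norm.

The Thomas-Fermi energy $\eTF$ is the infimum of
$$
\ETF[\rho]=2\pi\int_{\R^2}\rho^2+\int_{\R^2}V\rho
$$
over probability densities $\rho\in L^2(\R^2)$. Let $\rTF=(4\pi)^{-1}(\lambda-V)_+$, with $\lambda$ chosen so that $\int\rTF=1$. This function is Lipschitz and compactly supported. We have $V\geq\lambda-4\pi\rTF$, with equality where $\rTF>0$. Completing the square shows that $\rTF$ is the minimizer, that $\eTF=\lambda-2\pi\norm{\rTF}_2^2$, and that
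\begin{equation}\label{eq:square}
2\pi\norm{\rho}_2^2+\lambda-4\pi\int_{\R^2}\rTF\rho=\eTF+2\pi\norm{\rho-\rTF}_2^2.
\end{equation}

\begin{theorem}[\textbf{Convergence of the ground state energy}]\label{th:energy}\mbox{}\\
Let $R=N^{-\eta}$ with $0<\eta<1/2$. In the regime~\eqref{eq:regime} and under Assumption~\ref{as:pot}, for all sufficiently large $N$,
$$
\boxed{\left|\frac{E^R(N)}{N}-\eTF\right|\leq CN^{\frac{\eta}{2}-\frac14}.}
$$
In particular $E^R(N)/N\to\eTF$.
\end{theorem}

\subsection{Convergence of Husimi functions}

Let $\hbar_x,\hbar_p>0$ satisfy $\hbar_x\hbar_p=\hbar^2$. The squeezed coherent state at $z=(x,p)\in\R^4$ is
$$
F_z(y)=F(y-x)e^{\im p\cdot y/\hbar},\qquad F(y)=(\pi\hbar_x)^{-1/2}e^{-|y|^2/(2\hbar_x)},
$$
and the $k$-particle Husimi function of a state $\Psi_N$ is
\begin{equation}\label{eq:Husimi}
m_N^{(k)}(z_1,\ldots,z_k)=\frac{N!}{(N-k)!}\int_{\R^{2(N-k)}}\big|\big\langle F_{z_1}\otimes\cdots\otimes F_{z_k},\Psi_N(\cdot,Y)\big\rangle\big|^2\dd Y.
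\end{equation}
Let $\F_\hbar$ be the unitary Fourier transform with kernel $(2\pi\hbar)^{-1}e^{-\im p\cdot x/\hbar}$ in each variable. We write $\rho_N^{(k)}$ and $t_N^{(k)}$ for the $k$-particle marginals of the probability densities $|\Psi_N|^2$ and $|\F_\hbar\Psi_N|^2$. The limit objects, which depend on $\beta$, are
\begin{gather*}
\ATF=\bA_e+\beta K_0*\rTF,\qquad \mTF(x,p)=\1\big(|p+\ATF(x)|^2\leq4\pi\rTF(x)\big),\\
t^{\mathrm{TF}}(p)=\frac{1}{(2\pi)^2}\int_{\R^2}\mTF(x,p)\dd x.
\end{gather*}
Here $\mTF$ is the Vlasov minimizer of~\cite{GirRou-21}. The probability density $(2\pi)^{-2}\mTF$ has marginals $\rTF$ and $t^{\mathrm{TF}}$.

\begin{theorem}[\textbf{Convergence of states}]\label{th:states}\mbox{}\\
In the setting of Theorem~\ref{th:energy}, let $\Psi_N$ be states with
$$
\langle\Psi_N,H_N^R\Psi_N\rangle=E^R(N)+o(N).
$$
Let $\hbar_x,\hbar_p\to0$ in any way such that $\hbar_x\hbar_p=\hbar^2$. Then, for every fixed $k\geq1$,
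$$
\boxed{m_N^{(k)}\to(\mTF)^{\otimes k}\quad\mbox{in }L^1(\R^{4k}).}
$$
Moreover $\rho_N^{(k)}\to(\rTF)^{\otimes k}$ and $t_N^{(k)}\to(t^{\mathrm{TF}})^{\otimes k}$ when tested against bounded continuous functions.
\end{theorem}

\begin{remark}[Range of radii]\mbox{}\\
The proofs only use $N^{-1/2}\ll R\ll1$, the error in Theorem~\ref{th:energy} being $C(R\sqrt N)^{-1/2}$. Thus the flux tubes need only be wide compared to the interparticle distance. We make no claim for $\eta\geq1/2$.\hfill$\diamond$
\end{remark}

\subsection{Outline and sketch of the proof}

We cut the plane into squares of side $\ell$, with $\hbar\ll\ell\ll R$. Since $\ell\ll R$, the vector $\bA_j(X)$ is almost determined once we know which square each particle is in. It can therefore be removed by a phase that is linear on each product of squares. This phase is a symmetric function of the particles, so what remains is a gas of free \emph{fermions} (Section~\ref{sec:free}). Since $\ell\gg\hbar$, Dirichlet and Neumann conditions on the squares give the same leading energy. This proves Theorem~\ref{th:energy} (Sections~\ref{sec:upper} and~\ref{sec:lower}).

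The lower bound retains the square in~\eqref{eq:square}, which forces the empirical density to be close to $\rTF$. We may then replace $\bA_j(X)$ by $\ATF(x_j)$, and a one-body computation identifies the limit of $m_N^{(1)}$. Because this limit is an indicator function, the Pauli bound determines the limits of all the $m_N^{(k)}$ (Section~\ref{sec:states}).

Deriving Thomas-Fermi theory from boxes and piecewise constant scalar interactions goes back to~\cite{HerNarThi-72,LieSim-77}. Gauging away, exactly or approximately, the field of the particles outside a box is a familiar device for anyons~\cite{LunSol-13,CorLunRou-17,LunSei-18,GirRou-23,AtaFouSol-26}. Our observation is that in the regime~\eqref{eq:regime} the whole field can be removed, with an error controlled by the free kinetic energy itself. The coherent state computations are standard~\cite{Lieb-81,FouLewSol-18}. For fermions with scalar interactions, the weak convergence of~\cite{FouLewSol-18} was upgraded to norm convergence in~\cite{Cardenas-23}.

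\section{Reduction to free fermions}\label{sec:free}

Set
$$
\ell=\sqrt{\hbar R},\qquad \delta=\frac{\ell}{R}=\frac{\hbar}{\ell}=N^{\frac\eta2-\frac14}.
$$
Note that $\ell\leq\delta$. We take $N$ so large that $\delta\leq1/6$. Tile $\R^2$ by half-open squares $Q$ of side $\ell$. Let $Q(x)$ be the square containing $x$, and $\bar x$ its center. For a configuration $X$, let $n_Q(X)$ be the number of its points in $Q$, and define
$$
\rho_X=\frac1N\sum_{k=1}^N\frac{\1_{Q(x_k)}}{\ell^2}=\sum_Q\frac{n_Q(X)}{N\ell^2}\1_Q,\qquad \ba_X=\bA_e+\beta K_R*\rho_X.
$$
A \emph{cell} is a product $\mathcal C=Q_1\times\cdots\times Q_N\subset\R^{2N}$ of squares. The probability density $\rho_X$ and the field $\ba_X$ do not change when $X$ moves within a cell, nor when its points are permuted. For a function $f(X)$ we write $\langle f\rangle_\Psi=\int f|\Psi|^2\dd X$.

\subsection{Gauging away the vector potential}

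By Newton's theorem, $K_R(x)=K_0(x)\int_{|y|\leq|x|}\chi_R(y)\dd y$. In particular the smooth function $K_1$ equals $K_0$ for $|x|\geq2$. Since $K_R=R^{-1}K_1(\cdot/R)$, we have
\begin{equation}\label{eq:kernel}
K_R(0)=0,\qquad |K_R(x)|\leq\frac1{|x|},\qquad |\nabla K_R(x)|\leq\frac{C}{(R+|x|)^2}.
\end{equation}

\begin{lemma}[\textbf{The vector potential is almost constant on cells}]\label{lem:freeze}\mbox{}\\
For all $X$, all $j$ and all $y\in Q(x_j)$,
$$
|\bA_j(X)-\ba_X(y)|\leq C\delta\left(1+\norm{\rho_X}_2\right).
$$
\end{lemma}

\begin{proof}
As $K_R(0)=0$, we may include the term $k=j$ in $\bA_j(X)$. Hence
$$
\bA_j(X)-\ba_X(y)=\bA_e(x_j)-\bA_e(y)+\frac{\beta}{N\ell^2}\sum_{k=1}^N\int_{Q(x_k)}\big(K_R(x_j-x_k)-K_R(y-w)\big)\dd w.
$$
For $w\in Q(x_k)$, the points $x_j-x_k$ and $y-w$ are at distance at most $2\sqrt2\,\ell\leq R/2$. By~\eqref{eq:kernel}, the integrand is thus bounded by $C\ell(R+|y-w|)^{-2}$. The Cauchy-Schwarz inequality gives
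\[
|\bA_j(X)-\ba_X(y)|\leq C\ell+C\ell\int_{\R^2}\frac{\rho_X(w)}{(R+|y-w|)^2}\dd w\leq C\ell+C\frac{\ell}{R}\norm{\rho_X}_2.\qedhere
\]
\end{proof}

Our change of gauge is given by the phase
\begin{equation}\label{eq:theta}
\boxed{\theta(X)=\sum_{j=1}^N\ba_X(\bar x_j)\cdot x_j.}
\end{equation}
It is symmetric under permutations. On each cell it is linear, with $\nabla_j\theta=\ba_X(\bar x_j)$. It may jump from one cell to the next, so we compare the magnetic kinetic energy with a free one computed cell by cell:
$$
T[\Psi]=\frac1N\sum_{j=1}^N\int_{\R^{2N}}|(-\im\hbar\nabla_j+\bA_j)\Psi|^2,\qquad
T_0[\Phi]=\frac1N\sum_{\mathcal C}\sum_{j=1}^N\int_{\mathcal C}|\hbar\nabla_j\Phi|^2.
$$

\begin{lemma}[\textbf{Change of gauge}]\label{lem:gauge}\mbox{}\\
Let $\Psi$ be a state. Then $\Phi=e^{\im\theta/\hbar}\Psi$ is antisymmetric, is $H^1$ in the interior of each cell, and
$$
\big|T[\Psi]-T_0[\Phi]\big|\leq\delta\,T_0[\Phi]+C\delta\left(1+\big\langle\norm{\rho_X}_2^2\big\rangle_\Psi\right).
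$$
\end{lemma}

\begin{proof}
The first two claims follow from the properties of $\theta$. All terms are finite, since $\norm{\rho_X}_2$ and $\norm{\ba_X}_\infty$ are bounded uniformly in $X$ at fixed $N$. Inside a cell,
$$
e^{\im\theta/\hbar}(-\im\hbar\nabla_j+\bA_j)\Psi=-\im\hbar\nabla_j\Phi+\big(\bA_j(X)-\ba_X(\bar x_j)\big)\Phi=:u+v.
$$
Lemma~\ref{lem:freeze} gives $|v|^2\leq C\delta^2(1+\norm{\rho_X}_2^2)|\Psi|^2$. Insert this in $\big||u+v|^2-|u|^2\big|\leq\delta|u|^2+2\delta^{-1}|v|^2$, integrate, and average over $j$.
\end{proof}

\subsection{Free fermions in squares}

Let $E^{\mathrm{Dir}}(n)$ and $E^{\mathrm{Neu}}(n)$ be the sums of the $n$ lowest Dirichlet and Neumann eigenvalues of $-\hbar^2\Delta$ on a square of side $\ell$.

\begin{lemma}[\textbf{Eigenvalue sums}]\label{lem:Weyl}\mbox{}\\
For $\#\in\{\mathrm{Dir},\mathrm{Neu}\}$ and every configuration $X$,
$$
\bigg|\frac1N\sum_QE^{\#}(n_Q(X))-2\pi\norm{\rho_X}_2^2\bigg|\leq C\delta\norm{\rho_X}_2.
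$$
\end{lemma}

\begin{proof}
The eigenvalues are $\delta^2\pi^2|\nu|^2$, where $\nu$ runs over pairs of positive (Dirichlet) or non-negative (Neumann) integers. In both cases, comparing areas shows that the number of $\nu$ with $|\nu|\leq r$ lies between $\frac\pi4(r-\sqrt2)_+^2$ and $\frac\pi4(r+\sqrt2)^2$. The $i$-th smallest value of $|\nu|$ is therefore within $\sqrt2$ of $\sqrt{4i/\pi}$. Squaring and summing over $i\leq n$,
$$
|E^{\#}(n)-2\pi\delta^2n^2|\leq C\delta^2n^{3/2}.
$$
It remains to note that, since $\delta^2=(N\ell^2)^{-1}$,
\[
\frac{\delta^2}{N}\sum_Qn_Q^2=\norm{\rho_X}_2^2,\qquad \frac{\delta^2}{N}\sum_Qn_Q^{3/2}=\delta\int_{\R^2}\rho_X^{3/2}\leq\delta\norm{\rho_X}_2.\qedhere
\]
\end{proof}

\section{Energy upper bound}\label{sec:upper}

A trial state made of Dirichlet eigenfunctions vanishes where $\theta$ jumps. This leads to the

\begin{proposition}[\textbf{Energy upper bound}]\label{pro:upper}\mbox{}\\
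For $N$ large enough, $E^R(N)/N\leq\eTF+C\delta$.
\end{proposition}

\begin{proof}
Round each number $N\int_Q\rTF$ up or down to an integer $n_Q$, in such a way that $\sum_Qn_Q=N$. The density $\sigma=\sum_Qn_Q(N\ell^2)^{-1}\1_Q$ is supported in a ball independent of $N$, and
$$
\norm{\sigma-\rTF}_\infty\leq C\ell+(N\ell^2)^{-1}\leq C\delta.
$$
In each square $Q$ take the $n_Q$ lowest Dirichlet eigenfunctions, extended by zero. Let $\Phi$ be the normalized Slater determinant of these $N$ orthonormal functions. It is $H^1_0$ on each cell, and vanishes outside the finitely many cells on which $\rho_X=\sigma$. The same is true of $\Psi=e^{-\im\theta/\hbar}\Phi$, which is therefore a state.

Since $T_0[\Phi]=N^{-1}\sum_QE^{\mathrm{Dir}}(n_Q)$, Lemmas~\ref{lem:gauge} and~\ref{lem:Weyl} give $T[\Psi]\leq2\pi\norm{\sigma}_2^2+C\delta$. Since $V$ is locally Lipschitz, $N^{-1}\sum_jV(x_j)\leq\int V\sigma+C\ell$ whenever $\rho_X=\sigma$. Thus
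\[
N^{-1}\langle\Psi,H_N^R\Psi\rangle\leq\ETF[\sigma]+C\delta\leq\eTF+C\delta.\qedhere
\]
\end{proof}

\section{Energy lower bound}\label{sec:lower}

In a lower bound the jumps of $\theta$ are harmless, because Neumann conditions decouple the cells. Together with Proposition~\ref{pro:upper}, the next statement proves Theorem~\ref{th:energy}.

\begin{proposition}[\textbf{Energy lower bound with remainder}]\label{pro:lower}\mbox{}\\
For $N$ large enough and every state $\Psi$,
$$
N^{-1}\langle\Psi,H_N^R\Psi\rangle\geq\eTF+\pi\big\langle\norm{\rho_X-\rTF}_2^2\big\rangle_\Psi-C\delta.
$$
\end{proposition}

\begin{proof}
Put $\Phi=e^{\im\theta/\hbar}\Psi$, $S=\langle\norm{\rho_X}_2^2\rangle_\Psi$ and $D=\langle\norm{\rho_X-\rTF}_2^2\rangle_\Psi$. On a cell $\mathcal C$ with occupation numbers $(n_Q)$, the function $\Phi$ is antisymmetric in the $n_Q$ variables lying in any given square $Q$. Expanding in products of Neumann eigenfunctions, these variables must occupy distinct modes, so
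$$
\sum_{j=1}^N\int_{\mathcal C}|\hbar\nabla_j\Phi|^2\geq\sum_QE^{\mathrm{Neu}}(n_Q)\int_{\mathcal C}|\Psi|^2.
$$
Summing over cells, Lemma~\ref{lem:Weyl} gives $T_0[\Phi]\geq2\pi S-C\delta(1+S)$. Then, by Lemma~\ref{lem:gauge},
$$
T[\Psi]\geq(1-\delta)T_0[\Phi]-C\delta(1+S)\geq2\pi S-C\delta(1+S).
$$
Next, $V\geq\lambda-4\pi\rTF$ and $\rTF$ is Lipschitz, so for every $X$
$$
\frac1N\sum_{j=1}^NV(x_j)\geq\lambda-4\pi\int_{\R^2}\rTF\rho_X-C\ell.
$$
Take the expectation, add the bound on $T[\Psi]$, and apply~\eqref{eq:square} to $\rho_X$:
$$
N^{-1}\langle\Psi,H_N^R\Psi\rangle\geq\eTF+2\pi D-C\delta(1+S).
$$
As $S\leq2D+C$, the claim follows once $\delta$ is small enough.
\end{proof}

\section{Convergence of states}\label{sec:states}

Let $\Psi_N$ be as in Theorem~\ref{th:states}, and write $\langle\cdot\rangle=\langle\cdot\rangle_{\Psi_N}$ and $g_X=\rho_X-\rTF$. Propositions~\ref{pro:upper} and~\ref{pro:lower} give
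\begin{equation}\label{eq:apriori}
T[\Psi_N]+\langle V(x_1)\rangle\to\eTF,\qquad \big\langle\norm{g_X}_2^2\big\rangle\to0.
\end{equation}
In particular $\langle\norm{\rho_X}_2^2\rangle$ is bounded. So is $T[\Psi_N]$, because $V$ is bounded below.

\subsection{The mean-field vector potential}

Both $\rTF$ and $\nabla\rTF$ lie in $L^1\cap L^\infty$, while $K_0\in L^1+L^\infty$. Hence $K_0*\rTF$ and $\ATF$ are bounded and Lipschitz.

\begin{lemma}[\textbf{Mean-field approximation}]\label{lem:MF}\mbox{}\\
We have $\norm{(-\im\hbar\nabla_1+\ATF(x_1))\Psi_N}_2\leq T[\Psi_N]^{1/2}+o(1)$.
\end{lemma}

\begin{proof}
The function $K_R*\rTF=\chi_R*(K_0*\rTF)$ is uniformly within $CR$ of $K_0*\rTF$. With Lemma~\ref{lem:freeze}, this gives for all $y\in Q(x_j)$
$$
|\bA_j(X)-\ATF(x_j)|\leq C\delta(1+\norm{\rho_X}_2)+CR+C|K_R*g_X(y)|.
$$
We square and average over $y\in Q(x_j)$ and over $j$:
\begin{equation}\label{eq:MF}
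\frac1N\sum_{j=1}^N|\bA_j(X)-\ATF(x_j)|^2\leq C\delta^2(1+\norm{\rho_X}_2^2)+CR^2+C\int_{\R^2}\rho_X|K_R*g_X|^2.
\end{equation}
The Hardy-Littlewood-Sobolev inequality~\cite[Theorem~4.3]{LieLos-01} states that $\norm{\,|\cdot|^{-1}*g}_4\leq C\norm{g}_{4/3}$ on $\R^2$. By~\eqref{eq:kernel} and H\"older's inequality, the last integral is thus at most
$$
\norm{\rho_X}_2\norm{K_R*g_X}_4^2\leq C\norm{\rho_X}_2\norm{g_X}_{4/3}^2\leq C\norm{\rho_X}_2\norm{g_X}_2\norm{g_X}_1.
$$
Here $\norm{g_X}_1\leq2$. By Cauchy-Schwarz and~\eqref{eq:apriori}, the expectation of~\eqref{eq:MF} tends to zero. We conclude by the triangle inequality and the antisymmetry of $\Psi_N$.
\end{proof}

\subsection{The one-particle Husimi function}

The following standard facts (see~\cite[Section~2]{FouLewSol-18}) hold for any state. They are proved in Appendix~\ref{app:coherent}. Set
$$
c_{N,k}=\frac{N!}{(N-k)!\,N^k},\qquad G(p)=\F_\hbar F(p)=(\pi\hbar_p)^{-1/2}e^{-|p|^2/(2\hbar_p)}.
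$$
Note that $c_{N,k}\leq c_{N,1}=1$, and that $c_{N,k}\to1$ for fixed $k$.

\begin{lemma}[\textbf{Properties of Husimi functions}]\label{lem:Husimi}\mbox{}\\
We have $0\leq m_N^{(k)}\leq1$. The function $\mu_N^{(k)}=(2\pi)^{-2k}c_{N,k}^{-1}m_N^{(k)}$ is a probability density, and its marginal in each variable $z_j$ is $\mu_N^{(1)}$. Its position and momentum marginals are
$$
\rho_N^{(k)}*(F^2)^{\otimes k}\qquad\mbox{and}\qquad t_N^{(k)}*(G^2)^{\otimes k}.
$$
\end{lemma}

We now prove Theorem~\ref{th:states} for $k=1$.

\begin{lemma}[\textbf{One-particle convergence}]\label{lem:one}\mbox{}\\
We have $\norm{m_N^{(1)}-\mTF}_1\to0$.
\end{lemma}

\begin{proof}
The truncated potential $\widetilde V=\min(V,\lambda+1)$ is bounded and Lipschitz. Put
$$
h(x,p)=|p+\ATF(x)|^2+\widetilde V(x).
$$
Then $\mTF=\1(h\leq\lambda)$ almost everywhere, and integrating first in $p$ gives
\begin{equation}\label{eq:sea}
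\int_{\R^4}\mTF=(2\pi)^2,\qquad \int_{\R^4}h\,\mTF=(2\pi)^2\eTF.
\end{equation}

\noindent\textbf{Classical energy.} By Plancherel's theorem in $p$ (see~\eqref{eq:window}),
$$
\int_{\R^4}|p+\ATF(x)|^2\mu_N^{(1)}=\iint\Big|\big(-\im\hbar\nabla_1+\ATF(x)\big)\big(F(x_1-x)\Psi_N(X)\big)\Big|^2\dd x\dd X.
$$
The vector inside the modulus is the sum of $F(x_1-x)(-\im\hbar\nabla_1+\ATF(x_1))\Psi_N$ and
$$
\Big[\big(\ATF(x)-\ATF(x_1)\big)F(x_1-x)-\im\hbar(\nabla F)(x_1-x)\Big]\Psi_N.
$$
In $L^2(\mathrm{d}x\dd X)$, the first term has norm at most $T[\Psi_N]^{1/2}+o(1)$, by Lemma~\ref{lem:MF} and $\norm{F}_2=1$. The second has norm at most $C\sqrt{\hbar_x}+\sqrt{\hbar_p}=o(1)$. For the potential term, Lemma~\ref{lem:Husimi} gives
$$
\int_{\R^4}\widetilde V\mu_N^{(1)}=\big\langle(\widetilde V*F^2)(x_1)\big\rangle\leq\langle V(x_1)\rangle+C\sqrt{\hbar_x}.
$$
With~\eqref{eq:apriori} we obtain $\int h\,\mu_N^{(1)}\leq\eTF+o(1)$.

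\medskip

\noindent\textbf{Bathtub argument.} Since $0\leq m_N^{(1)}\leq1$, the product $(h-\lambda)(m_N^{(1)}-\mTF)$ is non-negative. The two functions $m_N^{(1)}$ and $\mTF$ have the same mass, so by~\eqref{eq:sea}
$$
\int_{\R^4}|h-\lambda|\,|m_N^{(1)}-\mTF|=\int_{\R^4}h\,(m_N^{(1)}-\mTF)\leq o(1).
$$
For $0<\varepsilon<1$, the set $\{|h-\lambda|\leq\varepsilon\}$ has measure at most $C\varepsilon$. Indeed, its section at fixed $x$ has area at most $2\pi\varepsilon$, and is empty unless $V(x)\leq\lambda+1$. Therefore
$$
\norm{m_N^{(1)}-\mTF}_1\leq C\varepsilon+\varepsilon^{-1}o(1).
$$
Let $N\to\infty$, then $\varepsilon\to0$.
\end{proof}

\subsection{Higher Husimi functions}

\begin{proof}[Proof of Theorem~\ref{th:states}]
Write $\mTF=\1_\Omega$, where $|\Omega|=(2\pi)^2$. Because $0\leq m_N^{(k)}\leq1$,
$$
|m_N^{(k)}-\1_{\Omega^k}|=\1_{\Omega^k}-m_N^{(k)}+2m_N^{(k)}\1_{(\Omega^k)^c}.
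$$
A point outside $\Omega^k$ has at least one component outside $\Omega$. Integrating and using Lemma~\ref{lem:Husimi},
$$
\norm{m_N^{(k)}-(\mTF)^{\otimes k}}_1\leq(2\pi)^{2k}\Big(1-c_{N,k}+2k\int_{\Omega^c}\mu_N^{(1)}\Big).
$$
The right side tends to zero by Lemma~\ref{lem:one}, which proves the first claim.

Taking marginals, $\rho_N^{(k)}*(F^2)^{\otimes k}\to(\rTF)^{\otimes k}$ and $t_N^{(k)}*(G^2)^{\otimes k}\to(t^{\mathrm{TF}})^{\otimes k}$ in $L^1$. Removing the convolutions changes the integral of a fixed bounded Lipschitz function by $O(\sqrt{\hbar_x})$ and $O(\sqrt{\hbar_p})$, respectively. For probability measures, convergence against such functions implies convergence against all bounded continuous ones.
\end{proof}

\appendix

\section{Computations for coherent states}\label{app:coherent}

\begin{proof}[Proof of Lemma~\ref{lem:Husimi}]
The annihilation operator acts on antisymmetric $n$-particle functions by $(a(u)\Psi)(Y)=\sqrt n\,\langle u,\Psi(\cdot,Y)\rangle$. The relation $a(u)a^*(u)+a^*(u)a(u)=\norm{u}_2^2$ shows that its norm is at most $\norm{u}_2$. Hence
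$$
0\leq m_N^{(k)}(z_1,\ldots,z_k)=\norm{a(F_{z_k})\cdots a(F_{z_1})\Psi_N}_2^2\leq1.
$$
Next, for $u\in L^2(\R^2)$,
\begin{equation}\label{eq:window}
\langle F_{x,p},u\rangle=2\pi\hbar\,\F_\hbar\big[F(\cdot-x)u\big](p),\qquad \F_\hbar F_{x,p}(q)=e^{\im(p-q)\cdot x/\hbar}G(q-p).
\end{equation}
Plancherel's theorem therefore gives
$$
\int_{\R^2}\frac{|\langle F_{x,p},u\rangle|^2}{(2\pi\hbar)^2}\dd p=\big(|u|^2*F^2\big)(x),\qquad
\int_{\R^2}\frac{|\langle F_{x,p},u\rangle|^2}{(2\pi\hbar)^2}\dd x=\big(|\F_\hbar u|^2*G^2\big)(p).
$$
Integrating over both $x$ and $p$ yields $\norm{u}_2^2$. Since $\hbar^2=1/N$, the function $\mu_N^{(k)}$ is $(2\pi\hbar)^{-2k}$ times the integral in~\eqref{eq:Husimi}. Applying these identities one variable at a time proves the remaining claims.
\end{proof}

\end{document}
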